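\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}

\title{A short proof of the S-resolvent equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The resolvent equation of the S-functional calculus, due to Alpay, Colombo,
Gantner and Sabadini, expresses the product $X=S_R^{-1}(s,T)S_L^{-1}(p,T)$ in
terms of the difference $D=S_R^{-1}(s,T)-S_L^{-1}(p,T)$. We show in one line
that $D=Xp-sX$. The two forms of the resolvent equation are the two classical
formulas for the solution of this Sylvester equation, and each takes one more
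line. The same three lines apply to Clifford, quaternionic and closed
operators. They also correct a sign in the second form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the S-functional calculus, which defines functions of quaternionic operators
and of tuples of non commuting operators (see \cite{CGK,CSS}), the role of the
classical resolvent is shared by two operators,
\[
S_L^{-1}(s,T)=Q_s(T)(\bar s-T),\qquad S_R^{-1}(s,T)=(\bar s-T)Q_s(T).
\]
Here $s$ is a quaternion or a paravector with real part $s_0$, and
$Q_s(T)=(T^2-2s_0T+|s|^2)^{-1}$. Alpay, Colombo, Gantner and Sabadini
\cite[Theorem 3.8]{ACGS} found the counterpart of the classical resolvent
equation for this pair. With $R=S_R^{-1}(s,T)$ and $L=S_L^{-1}(p,T)$ it reads
\begin{equation}\label{intro}
RL=\big((R-L)p-\bar s(R-L)\big)(p^2-2s_0p+|s|^2)^{-1},
\end{equation}
and there is a second form in which the scalar factor stands on the left.

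The proof in \cite{ACGS} first obtains \eqref{intro} from power series and then
verifies it in general. The verification, which does not depend on the series,
is the simplest earlier proof known to us. It expands $RL(p^2-2s_0p+|s|^2)$,
trades the powers of $p$ for powers of $T$ and these for powers of $s$, and
collects the remainders. The second form calls for another computation of this
kind. The same scheme is used for closed operators by Colombo and Gantner
\cite[Theorem 2.33]{CG}, and for operators with boundary conditions in the 2026
paper of Mantovani \cite[Theorem 5.8]{M}. A different resolvent equation, which
does not contain $S_R^{-1}$, is due to Ghiloni and Recupero \cite{GR}.

The point of this note is that the second order expansion can be avoided,
because \eqref{intro} is the solved form of the first order identity
\begin{equation}\label{introsyl}
R-L=RLp-sRL .
\end{equation}
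We have not found \eqref{introsyl}, or the resulting proof of \eqref{intro}, in
the literature. The ingredients, however, are old. The left and right
S-resolvent equations (Lemma \ref{onesided}) are in \cite{CSS}. The cancellation
which gives \eqref{introsyl} is the one in the textbook identity
$A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$, and in the product rule for displacement
operators of structured matrices \cite{Pan}. The method of solving a
quaternionic equation $xp-sx=d$ by means of $\bar s$ or $\bar p$ is classical;
see \cite{J}, \cite{B}, and \cite[Section 2]{DA}, where both formulas are
recalled. Everything that we use is proved below.

Section 2 fixes the notation. Section 3 contains the proof, a comparison with
the earlier one and two applications. Section 4 covers the other settings
considered in \cite{ACGS}.

\section{Preliminary results}

Let $\rr_n$, $n\geq1$, be the real Clifford algebra generated by anticommuting
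units $e_1,\dots,e_n$ with $e_j^2=-1$. The points of $\rr^{n+1}$ are identified
with the paravectors $s=s_0+\underline s$, where
$\underline s=\sum_{j=1}^n s_je_j$. The conjugate $\bar s=s_0-\underline s$ and
the Euclidean norm satisfy
\begin{equation}\label{real}
s+\bar s=2s_0\in\rr,\qquad s\bar s=\bar ss=|s|^2\in\rr .
\end{equation}
We write $[s]$ for the sphere of all paravectors $p$ with $p_0=s_0$ and
$|\underline p|=|\underline s|$, and $\Delta_s$ for the real polynomial
\[
\Delta_s(x)=x^2-2s_0x+|s|^2 .
\]
The following standard fact says when the right hand side of \eqref{intro} is
defined.

\begin{La}\label{sphere}
If $p\notin[s]$, then $\Delta_s(p)$ and $\Delta_p(s)$ are invertible. If
$p\in[s]$, both are zero.
\end{La}

\begin{proof}
Write $p=p_0+I|\underline p|$ with $I$ a unit vector, so that $I^2=-1$. Then
$\Delta_s(p)$ belongs to the field $\rr+I\rr$, in which the roots of $\Delta_s$
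are $s_0\pm I|\underline s|$. Now exchange $s$ and $p$.
\end{proof}

\section{The case of several non commuting operators}

Let $V$ be a real Banach space and $V_n=V\otimes\rr_n$. The bounded right
$\rr_n$-linear operators on $V_n$ form a real associative algebra $\BB(V_n)$
with unit $\id$. It contains the paravector operators
$T_0+\sum_{j=1}^n e_jT_j$ of \cite{ACGS}, where the $T_j$ are arbitrary bounded
operators on $V$. As usual, $a\in\rr_n$ is identified with the operator
$v\mapsto av$. All products in this section are thus products in $\BB(V_n)$.
Real numbers commute with every element of this algebra, whereas paravectors
need not.

\begin{Dn}
Let $T\in\BB(V_n)$. The S-resolvent set $\rho_S(T)$ consists of the
$s\in\rr^{n+1}$ for which $\Delta_s(T)$ is invertible in $\BB(V_n)$. For such
$s$ put $Q_s(T)=\Delta_s(T)^{-1}$ and
\[
S_L^{-1}(s,T)=Q_s(T)(\bar s-T),\qquad S_R^{-1}(s,T)=(\bar s-T)Q_s(T).
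\]
\end{Dn}

\begin{La}[The left and right S-resolvent equations]\label{onesided}
Let $s,p\in\rho_S(T)$, $R=S_R^{-1}(s,T)$ and $L=S_L^{-1}(p,T)$. Then
\begin{equation}\label{LR}
Lp-TL=\id,\qquad sR-RT=\id .
\end{equation}
\end{La}

\begin{proof}
The operator $T$ commutes with real polynomials in $T$ and with their inverses.
Hence, by \eqref{real},
\begin{align*}
Lp-TL&=Q_p(T)\big(\bar pp-T(p+\bar p)+T^2\big)=\id,\\
sR-RT&=\big(s\bar s-(s+\bar s)T+T^2\big)Q_s(T)=\id. \qedhere
\end{align*}
\end{proof}

\begin{Tm}[The S-resolvent equation]\label{main}
Let $T\in\BB(V_n)$ and $s,p\in\rho_S(T)$, and set
\[
X=S_R^{-1}(s,T)S_L^{-1}(p,T),\qquad D=S_R^{-1}(s,T)-S_L^{-1}(p,T).
\]
Then $D=Xp-sX$. If $p\notin[s]$, then
\begin{align}
X&=(Dp-\bar sD)(p^2-2s_0p+|s|^2)^{-1},\label{formI}\\
X&=(s^2-2p_0s+|p|^2)^{-1}(D\bar p-sD).\label{formII}
\end{align}
\end{Tm}

\begin{proof}
Insert \eqref{LR} in $D=R\,\id-\id L$. The two terms $RTL$ cancel:
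\begin{equation}\label{syl}
D=R(Lp-TL)-(sR-RT)L=Xp-sX .
\end{equation}
Therefore, by \eqref{real},
\begin{align}
Dp-\bar sD&=Xp^2-(s+\bar s)Xp+\bar ssX=X\Delta_s(p),\label{one}\\
D\bar p-sD&=s^2X-sX(p+\bar p)+Xp\bar p=\Delta_p(s)X.\label{two}
\end{align}
If $p\notin[s]$, Lemma \ref{sphere} allows us to divide by $\Delta_s(p)$ and
$\Delta_p(s)$.
\end{proof}

\begin{Rk}[Comparison of the statements]
The condition $p\notin[s]$ is implicit in \cite[Theorem 3.8]{ACGS}, since
otherwise the inverses do not exist. The identities \eqref{syl}--\eqref{two}
hold without it.

In the arXiv version of \cite{ACGS} the second form is printed with
$sD-D\bar p$ in place of $D\bar p-sD$. This is a sign misprint: for $T=0$,
$s=2$, $p=1$ we have $X=1/2$, $D=-1/2$ and $\Delta_p(s)=1$, so the printed
formula would give $X=-1/2$.
\end{Rk}

\begin{Rk}[Comparison of the proofs]
Step II of the proof in \cite{ACGS} also starts from \eqref{LR}. To reach
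\eqref{formI} it substitutes the left equation four times and the right equation
four times, passes through terms containing $T^2$, and ends by using
$\Delta_s(s)=0$. The second form is left to a similar computation. Above, each
equation in \eqref{LR} is used once, for both forms together, and $T$ no longer
appears after \eqref{syl}. Nor does the formula have to be known in advance, so
the power series which served to find it in \cite{ACGS} are not needed even for
that purpose.
\end{Rk}

\subsection{Some applications}

The first application explains why there are two forms. It also gives the
algebraic identity in \cite[Lemma 3.18]{ACGS}, which is used there for the Riesz
projectors and the product rule.

\begin{Cy}
Let $p\notin[s]$. The map $\Phi(Y)=Yp-sY$ is a bijection of $\BB(V_n)$, and for
every $B\in\BB(V_n)$
\[
\Phi^{-1}(B)=(Bp-\bar sB)\Delta_s(p)^{-1}=\Delta_p(s)^{-1}(B\bar p-sB).
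\]
In particular, \eqref{formI}, \eqref{formII} and $D=Xp-sX$ are equivalent for
arbitrary $X,D\in\BB(V_n)$.
\end{Cy}

\begin{proof}
The computations \eqref{one} and \eqref{two} are valid for any $X$ with
$D=\Phi(X)$. So both expressions define left inverses of $\Phi$. The first one
commutes with $\Phi$, because $\bar s$ commutes with $s$ and $\Delta_s(p)^{-1}$
with $p$. Thus $\Phi$ is bijective, and its left inverses coincide.
\end{proof}

The second application is the generalized S-resolvent equation of \cite{CDPS}.

\begin{Cy}
Let $R$ and $L$ be as in Lemma \ref{onesided}, and let $B\in\BB(V_n)$ commute
with $T$. Then the conclusions of Theorem \ref{main} hold for $X=RBL$ and
$D=RB-BL$.
\end{Cy}

\begin{proof}
We have $D=RB(Lp-TL)-(sR-RT)BL=Xp-sX$, and \eqref{one}, \eqref{two} follow as
before.
\end{proof}

\section{The case of commuting operators and the quaternionic case}

The proof of Theorem \ref{main} uses no property of $R$ and $L$ other than
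\eqref{LR}. In each of the remaining settings it is therefore enough to check
these two equations.

\subsection{The case of several commuting operators}

Let $T=T_0+\sum_{j=1}^n e_jT_j$ have bounded commuting components, and put
$\overline T=T_0-\sum_{j=1}^n e_jT_j$. The F-resolvent set $\rho_F(T)$ consists
of the paravectors $s$ for which $C_s=s^2-s(T+\overline T)+T\overline T$ is
invertible. On this set one defines
\[
S_{C,L}^{-1}(s,T)=(s-\overline T)C_s^{-1},\qquad
S_{C,R}^{-1}(s,T)=C_s^{-1}(s-\overline T).
\]
The next result is \cite[Theorem 4.7]{ACGS}, with the same correction of sign.

\begin{Tm}
Let $s,p\in\rho_F(T)$, $R=S_{C,R}^{-1}(s,T)$ and $L=S_{C,L}^{-1}(p,T)$. Then
\eqref{LR} holds, and so do the conclusions of Theorem \ref{main} for $X=RL$ and
$D=R-L$.
\end{Tm}

\begin{proof}
The operators $T+\overline T=2T_0$ and
$T\overline T=\overline TT=\sum_{j=0}^nT_j^2$ commute with all paravectors.
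Hence $C_p$ commutes with $p$, $C_s$ commutes with $s$, and
\begin{align*}
Lp-TL&=\big((p-\overline T)p-T(p-\overline T)\big)C_p^{-1}=\id,\\
sR-RT&=C_s^{-1}\big(s(s-\overline T)-(s-\overline T)T\big)=\id. \qedhere
\end{align*}
\end{proof}

\subsection{The quaternionic setting}

Quaternions satisfy \eqref{real} and Lemma \ref{sphere}. The bounded right
linear operators on a two sided quaternionic Banach space form a real
associative algebra, in which $\hh$ is represented by the left multiplications.
So Lemma \ref{onesided} and Theorem \ref{main} hold for such operators, with
$s,p\in\hh$ and unchanged proofs. The same is true for left linear operators,
once they are written to the right of their argument and $\hh$ is represented by
the right multiplications.

\begin{Rk}[Closed operators]
Let $T$ be a closed right linear operator on $W$, where $W$ is $V_n$ or a two
sided quaternionic Banach space. Now $s\in\rho_S(T)$ means that
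$\Delta_s(T):\operatorname{dom}(T^2)\to W$ has a bounded inverse $Q_s$. The
S-resolvent operators are defined on all of $W$ by
\[
L=Q_p\bar p-TQ_p,\qquad R=\bar sQ_s-TQ_s .
\]
The range of $L$ lies in $\operatorname{dom}(T)$, and
$Lp-TL=\Delta_p(T)Q_p=\id$ on $W$.

Let $v\in\operatorname{dom}(T)$ and $w=Q_sv$. Then $T^2w=v+2s_0Tw-|s|^2w$
belongs to $\operatorname{dom}(T)$. Applying $T$ gives $\Delta_s(T)Tw=Tv$, that
is, $TQ_sv=Q_sTv$. Consequently $(sR-RT)v=\Delta_s(T)Q_sv=v$. In \eqref{syl}
this equation is applied only to vectors in the range of $L$. Hence
Theorem \ref{main} and its proof remain valid for closed operators.
\end{Rk}

\end{document}
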